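# A multiplier proof of the Kato smoothing effect with unbounded potentials in exterior domains

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Locally in space and on average in time, a solution of the Schrödinger equation is half a derivative smoother than its initial datum. For the flat Laplacian this was found by Constantin–Saut [C-S], Sjölin [Sj] and Vega [V]. Doi [D] treated non trapping metrics on $\mathbb R^d$ with potentials of quadratic growth. Burq–Gérard–Tzvetkov [B-G-T] and Burq [B] treated obstacles through resolvent estimates. Robbiano and Zuily [R-Z] proved the estimate when the metric, the potential and the obstacle are all present.

Their proof is by contradiction. It uses Doi's theorem to construct a semiclassical defect measure, and then propagates the support of this measure by induction on the order of contact with the boundary. The extension by Aloui–Khenissi–Robbiano [A-K-R] follows the same scheme. For a recent treatment of the propagation theorem see Burq–Dehman–Le Rousseau [B-D-L].

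We give here a direct proof of the theorem of [R-Z]. It uses no defect measure, no propagation theorem, and no earlier smoothing or resolvent estimate. Near the obstacle it uses only differential operators and integration by parts.

The argument runs as follows. By Parseval's formula it suffices to show that a unit vector with spectrum in $[h^{-2},h^{-2}+1]$ has mass $O(h)$ on compact sets. Far from the obstacle this follows from one explicit commutator. Near the obstacle we regard a reflection as a continuous motion of the frequency along the normal. A compactness argument then gives a *polynomial* which increases both along the Hamiltonian flow and along this motion. We use it as a multiplier. After a small correction, the interior term and the boundary term in Green's formula are sums of squares.

The closest earlier work in method is that of Morawetz–Ralston–Strauss [M-R-S], who used escape functions as pseudodifferential multipliers for the wave equation outside an obstacle; see also Miller [Mi]. Several other ideas are borrowed.

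- The reduction to spectral intervals of length one is Thomann's [T].
- The symbol of Section 4 is a variant of the escape functions of [D] and [R-Z].
- Lemma 8.2 is an elementary case of the construction of Lyapunov functions for cone fields (Sullivan [Su], Fathi–Siconolfi [F-S], Bernard–Suhr [B-S]).
- Lemma 5.3 is a form with parameters of the Positivstellensatz on the sphere (Schmüdgen [Sm]; compare the proof in [Sw]).
- Division in the normal frequency and Rellich's identity are standard at the boundary; see Gérard–Leichtnam [G-L].

What we need from these sources is proved below. The contribution of this paper is their combination, which lets a differential multiplier of high order replace the microlocal analysis at the boundary.

Section 2 contains the statement, and Section 3 the stationary estimate to which it reduces. This estimate is proved far from the obstacle in Section 4. The multiplier is introduced in Section 5, the integrations by parts are done in Section 6, and Section 7 concludes. The appendix recalls the geometry and proves the two facts on polynomials stated in Section 5.

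## 2. Statement of the result

Let $K\subset\mathbb R^d$ be compact, with $\Omega=\mathbb R^d\setminus K$ connected and $\partial\Omega$ smooth. With $D_j=-i\partial_{x_j}$, let
$$P=P_0+V(x),\qquad P_0=\sum_{j,k=1}^d D_j\,a^{jk}(x)D_k,\qquad p(x,\xi)=a(x)\xi\cdot\xi. \tag{2.1}$$
The symmetric matrix $a=(a^{jk})$ and the potential $V$ are real and smooth on $\overline\Omega$. We assume that, for some $c,C_0>0$ and all $\alpha$,
$$p(x,\xi)\ge c|\xi|^2,\qquad |\partial^\alpha a|\le C_\alpha\langle x\rangle^{-|\alpha|},\qquad \nabla a=o(|x|^{-1})\ \text{ as }|x|\to\infty, \tag{2.2}$$
$$V\ge -C_0,\qquad |\partial^\alpha V|\le C_\alpha\langle x\rangle^{2-|\alpha|}. \tag{2.3}$$

The geometrical assumptions concern the generalized bicharacteristics of Melrose–Sjöstrand [M-S], recalled in Section 8.1.

**(2.4)** The bicharacteristics have no contact of infinite order with $\partial\Omega$.

**(2.5)** Along every generalized bicharacteristic, $|x(t)|\to\infty$ as $t\to-\infty$.

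Let $P_D$ be the self-adjoint Dirichlet realization of $P$, and let $\Lambda_D=(1+C_0+P_D)^{1/2}$. The norm and scalar product of $L^2(\Omega)$ are written $\|\cdot\|$ and $(\cdot,\cdot)$.

**Theorem 2.1** (Robbiano–Zuily). *Assume (2.2)–(2.5). Let $T>0$, $\chi\in C_0^\infty(\overline\Omega)$ and $s\in[-1,1]$. There is $C>0$ such that, for all $u_0\in C_0^\infty(\Omega)$,*
$$\int_0^T\big\|\chi\Lambda_D^{s+\frac12}e^{itP_D}u_0\big\|^2\,dt\le C\,\|\Lambda_D^su_0\|^2. \tag{2.6}$$

**Remarks 2.2.**

(i) The proof works for every real $s$. Of (2.4) and (2.5) it uses only the following consequence, which also makes sense when there are contacts of infinite order:
$$\text{no generalized bicharacteristic }\gamma:\mathbb R\to\{p=1\}\text{ is bounded.} \tag{2.7}$$

(ii) Adding $1+C_0$ to $V$ multiplies the solution by a number of modulus one. From now on, therefore, $V\ge1$ and $\Lambda_D=P_D^{1/2}$. We also fix smooth real extensions of $a$ and $V$ to $\mathbb R^d$.

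## 3. The stationary estimate

For $0<h\le1$ let $E_h$ be the range of the spectral projector $\mathbf 1_{[h^{-2},\,h^{-2}+1]}(P_D)$.

**Theorem 3.1.** *For every $\chi\in C_0^\infty(\overline\Omega)$ there is $C>0$ such that*
$$\|\chi u\|^2\le Ch\|u\|^2,\qquad 0<h\le1,\quad u\in E_h. \tag{3.1}$$

Until the end of Section 7.1, $u$ is a unit vector of $E_h$, and all constants are independent of $h$ and $u$. We set
$$v=(P_D-h^{-2})u,\qquad L=h^2P_0-1.$$
Then $v\in E_h$, $\|v\|\le1$ and $Lu=h^2(v-Vu)$.

We use local elliptic regularity for the Dirichlet problem in the following form. Let $U\Subset U'$ be bounded open subsets of $\mathbb R^d$. If $w$ is in the domain of $P_D^k$ and $|\alpha|\le2k$, then
$$\|(hD)^\alpha w\|_{L^2(U\cap\Omega)}\le C\sum_{j=0}^k\|(h^2P_D)^jw\|_{L^2(U'\cap\Omega)}. \tag{3.2}$$
This is the usual $H^{2k}$ estimate [E, §6.3], multiplied by $h^{2k}$ and interpolated with the $L^2$ norm. In particular $u$ is smooth on $\overline\Omega$ and vanishes on $\partial\Omega$.

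Let $\mathcal D$ be the algebra of finite sums of operators $h^jc(x)(hD)^\alpha$, where $j\in\mathbb N$ and $c\in C_0^\infty(\overline\Omega)$. Since $h^2P_D$ maps $E_h$ to itself with norm at most $2$, (3.2) applied to $u$ and $v$ gives
$$\|Au\|=O(1),\qquad \|ALu\|=O(h^2)\qquad\text{for every }A\in\mathcal D. \tag{3.3}$$

## 4. The estimate holds far from the obstacle

The result of this section requires no geometrical assumption.

**Proposition 4.1.** *There is $R_0>0$, with $K\subset\{|x|<R_0\}$, such that $\|Au\|^2=O(h)$ for every $A\in\mathcal D$ whose coefficients are supported in $\{|x|>R_0\}$.*

Here, and only here, we use the basic semiclassical calculus on $\mathbb R^d$ [Z, Theorems 4.18, 4.23, 4.32]. Write $b\in S^m$ if $|\partial^\alpha_{x,\xi}b|\le C_\alpha\langle\xi\rangle^m$ for all $\alpha$, uniformly in $h$. Let $b^w=b^w(x,hD)$ be the Weyl quantization and let $H_b=\partial_\xi b\cdot\partial_x-\partial_xb\cdot\partial_\xi$.

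- If $b\in S^m$ and $b'\in S^{m'}$, the symbols of $b^wb'^w$ and $\frac ih[b^w,b'^w]$ are $bb'$ and $H_bb'$ modulo $hS^{m+m'}$.
- If $b\in S^0$, then $b^w$ is uniformly bounded on $L^2$. If moreover $b\ge0$, then $b^w\ge-Ch$ (sharp Gårding inequality).

Fix $\psi\in C_0^\infty(]\frac12,2[)$, with $\psi\ge0$ and $\psi=1$ near $1$.

**Lemma 4.2.** *For $R_0$ large there is a real symbol $b\in\bigcap_mS^m$, independent of $h$ and supported in $\{|x|\ge R_0\}$, such that $H_pb\ge0$. Moreover, for every real $\chi\in C_0^\infty(\{|x|>R_0\})$ there is $C$ with $\chi^2\psi(p)\le CH_pb$.*

**Proof.** Let $\omega=H_p|x|=2a\xi\cdot x/|x|$. Applying $H_p$ to $|x|\omega=2a\xi\cdot x$ and using (2.2), we find on $\{\frac12\le p\le2\}$, as $|x|\to\infty$,
$$|x|H_p\omega=4|a\xi|^2-\omega^2+o(1)\ge 2c-\omega^2+o(1).$$
Choose $R_0$ so that $K\subset\{|x|<R_0\}$ and so that $H_p\omega>0$ when $|x|\ge R_0$, $\frac12\le p\le2$ and $\omega^2\le c$.

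Let $f(\rho)=e^{-1/(\rho-R_0)}$ for $\rho>R_0$, and $f(\rho)=0$ otherwise. Let $g$ be smooth and odd, with $g'>0$ on $]-\sqrt c,\sqrt c[$ and $g'=0$ elsewhere. Set $b=f(|x|)g(\omega)\psi(p)$. Then
$$H_pb=\psi(p)\big[f'(|x|)\,\omega g(\omega)+f(|x|)\,g'(\omega)H_p\omega\big].$$
On $\{\frac12\le p\le2\}$ both terms in the bracket are nonnegative. For $|x|>R_0$ the first is positive if $\omega\ne0$, and the second is positive if $\omega=0$. The last claim follows by compactness. ∎

**Proof of Proposition 4.1.** By (3.3) we may assume $h$ small. Extend $u$ by zero to $\mathbb R^d$. Take a real smooth function $\zeta$, equal to $0$ near $K$ and to $1$ near $\{|x|\ge R_0\}$. Take a real $\theta\in C_0^\infty(\{|x|<1\})$ equal to $1$ near $0$. Set
$$\zeta_h(x)=\zeta(x)\theta(hx),\qquad B=\zeta_h\,b^w\,\zeta_h.$$
The operator $B$ is uniformly bounded and $Bu\in C_0^\infty(\Omega)$. Hence
$$([P,B]u,u)=(Bu,v)-(Bv,u)=O(1). \tag{4.1}$$

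The kernel of $B$ is $O\big(h^{-d}\langle (x-y)/h\rangle^{-d-2}\big)$ and is supported in $\{|x|,|y|\le1/h\}$. On this set (2.3) gives $|V(x)-V(y)|\le C|x-y|/h$. By Schur's test,
$$\|[V,B]\|_{L^2\to L^2}=O(1). \tag{4.2}$$

Next, $h^2P_0-p^w$ is $h^2$ times a bounded function. Also $\zeta_h^2b=\theta(hx)^2b$, and differentiating $\theta(hx)$ produces a factor $h$. Therefore
$$ih[P_0,B]=\big(\theta(hx)^2H_pb\big)^w+O_{L^2\to L^2}(h).$$
With (4.1) and (4.2), this gives $\big((\theta(hx)^2H_pb)^wu,u\big)=O(h)$.

Let $\chi$ be as in Lemma 4.2. For small $h$ we have $\theta(hx)=1$ on $\operatorname{supp}\chi$, so the sharp Gårding inequality yields
$$\big((\chi^2\psi(p))^wu,u\big)\le Ch.$$
The symbol $e=\chi\,(1-\psi(p))/(p-1)$ belongs to $S^{-2}$, and
$$\chi^2=(\chi^2\psi(p))^w+e^w\chi L+O_{L^2\to L^2}(h).$$
By (3.3) we obtain $\|\chi u\|^2\le Ch$. This bound also applies to the vectors $(h^2P_D)^ju\in E_h$, and the proposition follows from (3.2). ∎

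## 5. The multiplier $q$ and its properties

A *polynomial symbol* is a real polynomial in $\xi$ with coefficients in $C^\infty(\overline\Omega)$, independent of $h$.

On $\partial\Omega$ let $n(x)$ be the normal pointing into $\Omega$, normalized by $p(x,n(x))=1$. Extend it to an element of $C_0^\infty(\mathbb R^d;\mathbb R^d)$, and set
$$\sigma=a(x)n(x)\cdot\xi,\qquad \xi^\top=\xi-\sigma n(x),\qquad N=n(x)\cdot\partial_\xi.$$
For $x\in\partial\Omega$ we have $N\sigma=1$ and $p=\sigma^2+p(x,\xi^\top)$.

Let $q$ be a polynomial symbol. Euclidean division of polynomials in $\lambda$ gives
$$q(x,\eta+\lambda n)=q_0(x,\eta)+\lambda q_1(x,\eta)+\big(\lambda^2+p(x,\eta)-1\big)\tilde q_2(x,\eta,\lambda). \tag{5.1}$$
Taking $\eta=\xi^\top$ and $\lambda=\sigma$, we obtain polynomial symbols $q_0,q_1,q_2$ such that
$$q=q_0(x,\xi^\top)+\sigma\,q_1(x,\xi^\top)+(p-1)\,q_2\qquad\text{for }x\in\partial\Omega,\ \xi\in\mathbb R^d. \tag{5.2}$$

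Fix $R>R_0$ and consider the compact sets
$$Z_0=\{x\in\overline\Omega,\ |x|\le R,\ p=1\},\qquad Z_1=\{x\in\partial\Omega,\ p\le1\}.$$

**Theorem 5.1.** *There is a polynomial symbol $q$ such that*

(i) *$H_pq>0$ on $Z_0$;*

(ii) *$q$ has a decomposition (5.2) in which $q_1=\beta^2$ for a polynomial symbol $\beta$.*

We deduce it from the next result, which is the only place where (2.7) is used.

**Proposition 5.2.** *There is a real polynomial $q$ on $\mathbb R^{2d}$ with $H_pq>0$ on $Z_0$ and $Nq>0$ on $Z_1$.*

The proof is in Section 8.2.

**Proof of Theorem 5.1.** Take $q$ from Proposition 5.2 and $q_1$ from (5.1). Let $x\in\partial\Omega$ and $p(x,\xi)=1$. For $\eta=\xi^\top$ the divisor in (5.1) is $\lambda^2-\sigma^2$. Hence, whether or not $\sigma=0$,
$$q_1(x,\xi^\top)=\frac12\int_{-1}^1(Nq)(x,\xi^\top+t\sigma n)\,dt.$$
This is positive, since the segment of integration lies in $Z_1$.

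There is thus a real $\beta_0\in C^\infty(\mathbb R^{2d})$ with $\beta_0^2=q_1$ on an open neighborhood $W$ of the compact set $\{(x,\xi^\top):x\in\partial\Omega,\ p(x,\xi)=1\}$. Choose a cutoff $\phi(x)$ equal to $1$ on $\partial\Omega$, with support so close to $\partial\Omega$ that $(x,\xi^\top)\in W$ whenever $(x,\xi)\in Z_0$ and $x\in\operatorname{supp}\phi$. For any real polynomial $\beta$, the symbol
$$q+\phi(x)\,\sigma\,(\beta^2-q_1)(x,\xi^\top)$$
satisfies (ii). With $\beta_0$ in place of $\beta$, the added term would vanish near $Z_0$. So (i) also holds if $\beta$ is close enough to $\beta_0$ in $C^1$ on a large ball. Such a polynomial exists by the Weierstrass theorem. ∎

Property (i) will be used through the following lemma, proved in Section 8.3.

**Lemma 5.3.** *Let $b$ be a polynomial symbol which is positive on $Z_0$. There are finitely many polynomial symbols $e,\rho_1,\rho_2,\dots$ such that*
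$$b=\sum_k\rho_k^2+(p-1)e\qquad\text{for }x\in\overline\Omega,\ |x|\le R,\ \xi\in\mathbb R^d.$$

## 6. The traces of $u$ are bounded

For a polynomial symbol $q=\sum c_\alpha(x)\xi^\alpha$ we set $\operatorname{Op}(q)=\sum c_\alpha(x)(hD)^\alpha$. If $q$ and $q'$ have compact support in $x$, Leibniz's rule gives, modulo $h\mathcal D$,
$$\begin{gathered}\operatorname{Op}(q)\operatorname{Op}(q')\equiv\operatorname{Op}(qq'),\qquad \operatorname{Op}(q)^*\equiv\operatorname{Op}(q),\\ \operatorname{Op}(q)L\equiv\operatorname{Op}((p-1)q),\qquad \tfrac ih[L,\operatorname{Op}(q)]\equiv\operatorname{Op}(H_pq),\end{gathered} \tag{6.1}$$
where the star denotes the formal adjoint.

Let $Y=\operatorname{Op}(\sigma)=-ih\,an\cdot\nabla$. Let $\|\cdot\|_\partial$ and $(\cdot,\cdot)_\partial$ refer to $L^2(\partial\Omega,dS/|n|)$. If $A\in\mathcal D$ and $w\in C^\infty(\overline\Omega)$ vanishes on $\partial\Omega$, Green's formula reads $(LAw,w)-(Aw,Lw)=ih(Aw,Yw)_\partial$. Equivalently,
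$$\big(\tfrac ih[L,A]w,w\big)+(Aw,Yw)_\partial=\tfrac ih\big((Aw,Lw)-(ALw,w)\big). \tag{6.2}$$

**Proposition 6.1.** *For every $A\in\mathcal D$ we have $\|Au\|_\partial=O(1)$.*

**Proof.** The trace inequality $h\|w\|_\partial^2\le C(\|w\|^2+\|h\nabla w\|^2)$ and (3.3) give the preliminary bounds
$$\|Au\|_\partial=O(h^{-1/2}),\qquad \|ALu\|_\partial=O(h^{3/2}),\qquad A\in\mathcal D. \tag{6.3}$$

It suffices to treat $A=\operatorname{Op}(q)$. Write $q$ as in (5.2), where we may take $q_0,q_1,q_2$ compactly supported in $x$.

The operators $X_j=\operatorname{Op}(\xi_j^\top)$ are $-ih$ times real vector fields. These fields are tangent to $\partial\Omega$, because $\xi^\top=0$ there when $\xi=n$. For a polynomial symbol $t=\sum t_\alpha(x)\eta^\alpha$ with compact support in $x$, set
$$t(x,X)=\sum t_\alpha(x)X_1^{\alpha_1}\cdots X_d^{\alpha_d}.$$
This operator acts on functions on $\partial\Omega$, and it equals $\operatorname{Op}(t(x,\xi^\top))$ modulo $h\mathcal D$. Since $q_0(x,X)u=0$ on $\partial\Omega$, (5.2) gives, for some $A'\in\mathcal D$,
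$$\operatorname{Op}(q)u=q_1(x,X)Yu+\operatorname{Op}(q_2)Lu+hA'u\qquad\text{on }\partial\Omega. \tag{6.4}$$

The function $w=q_1(x,X)u$ vanishes on $\partial\Omega$. As $[L,q_1(x,X)]\in h\mathcal D$, (3.3) shows that $\|Lw\|+\|YLw\|=O(h)$. Formula (6.2) with $A=Y$ then gives $\|Yw\|_\partial^2=O(1)$. By (6.3) and (6.4), $\|\operatorname{Op}(q)u-Yw\|_\partial=O(h^{1/2})$, which proves the claim. ∎

**Corollary 6.2.** *Let $\rho,e,q$ be polynomial symbols with compact support in $x$, and assume that $q$ has property (ii) of Theorem 5.1. Then*

(i) $(\operatorname{Op}(\rho^2)u,u)=\|\operatorname{Op}(\rho)u\|^2+O(h)$;

(ii) $(\operatorname{Op}((p-1)e)u,u)=O(h)$;

(iii) $(\operatorname{Op}(H_pq)u,u)=-\|\beta(x,X)Yu\|_\partial^2+O(h)$.

**Proof.** Moving one factor $hD_j$ across the scalar product produces $h$ times a boundary integral, and this integral is $O(1)$ by Proposition 6.1. Together with (6.1) and (3.3), this proves (i). Claim (ii) follows at once from (6.1) and (3.3).

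For (iii), apply (6.2) with $A=\operatorname{Op}(q)$ and $w=u$. The right side is $O(h)$ by (3.3). Using (6.4), (6.3) and Proposition 6.1, we get
$$(\operatorname{Op}(H_pq)u,u)=-\big((\beta^2)(x,X)Yu,Yu\big)_\partial+O(h).$$
On the closed manifold $\partial\Omega$, the adjoint of $X_j$ is $X_j$ plus $h$ times a smooth function. Integration by parts on $\partial\Omega$ gives (iii), the errors being again $O(h)$ by Proposition 6.1. ∎

## 7. End of the proofs of Theorems 3.1 and 2.1

### 7.1 Proof of Theorem 3.1

Choose $R>R_0+1$ such that $\operatorname{supp}\chi\subset\{|x|\le R-1\}$. Let $\varphi\in C_0^\infty(\{|x|<R\})$ be real and equal to $1$ for $|x|\le R-1$. Take $q$ from Theorem 5.1, and $\varepsilon>0$ such that $H_pq>\varepsilon$ on $Z_0$. Lemma 5.3, applied to $H_pq-\varepsilon$, gives
$$H_p(\varphi^2q)=\varepsilon\varphi^2+\sum_k(\varphi\rho_k)^2+(p-1)\varphi^2e+q\,H_p(\varphi^2).$$

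We quantize this identity, apply it to $u$, and take the scalar product with $u$. The last symbol is supported in $\{R-1\le|x|\le R\}$, so it contributes $O(h^{1/2})\cdot O(h^{1/2})$ by Proposition 4.1. Since $\varphi^2q=q$ over $\partial\Omega$, Corollary 6.2 applies to the other terms. We obtain
$$\varepsilon\|\varphi u\|^2+\sum_k\|\operatorname{Op}(\varphi\rho_k)u\|^2+\|\beta(x,X)Yu\|_\partial^2=O(h).$$
This implies (3.1). ∎

### 7.2 Proof of Theorem 2.1

Let $f=\Lambda_D^{s+1/2}u_0$ and, for integers $m\ge1$, let $f_m=\mathbf 1_{[m,m+1[}(P_D)f$. Expanding $e^{it(P_D-m)}f_m$ in powers of $t$, we find
$$\chi e^{itP_D}f=\sum_{k\ge0}\frac{(it)^k}{k!}G_k(t),\qquad G_k(t)=\sum_{m\ge1}e^{imt}\chi(P_D-m)^kf_m.$$
The series converge in $L^2(\Omega)$, uniformly for bounded $t$.

The vector $(P_D-m)^kf_m$ belongs to $E_h$ for $h=m^{-1/2}$, and its norm is at most $\|f_m\|$. Since $G_k$ is $2\pi$-periodic, Parseval's formula and Theorem 3.1 give
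$$\int_0^T\|G_k(t)\|^2dt\le C(T+2\pi)\sum_{m\ge1}m^{-1/2}\|f_m\|^2\le C'\|\Lambda_D^{-1/2}f\|^2=C'\|\Lambda_D^su_0\|^2,$$
with $C'$ independent of $k$. Summing over $k$ by the triangle inequality, we obtain (2.6) with constant $C'e^{2T}$. ∎

## 8. Appendix

### 8.1 Generalized bicharacteristics

Near a point of $\partial\Omega$ we use geodesic normal coordinates $(x_1,x')$ and their dual variables. In these coordinates
$$\Omega=\{x_1>0\},\qquad p=\xi_1^2+r(x,\xi'),\qquad N=\partial_{\xi_1}\ \text{ on }\{x_1=0\}.$$
We set $\kappa=-\partial r/\partial x_1$. The following is [Hö, Definition 24.3.7], written on the level set $\{p=1\}$.

**Definition 8.1.** A curve $\gamma(t)=(x(t),\xi(t))$ in $\{x\in\overline\Omega,\ p=1\}$ is a *generalized bicharacteristic* if at each time $t_0$ one of the following holds.

(a) Either $x(t_0)\in\Omega$, or $x_1=\xi_1=0$ and $\kappa>0$ at $t_0$. The curve is differentiable at $t_0$, with derivative $H_p$.

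(b) We have $x_1=\xi_1=0$ and $\kappa\le0$ at $t_0$. The curve is differentiable at $t_0$, and its derivative is the gliding field $H_p-\kappa\partial_{\xi_1}$.

(c) We have $x_1=0$ and $r<1$ at $t_0$, and $x_1(t)>0$ for $t\ne t_0$ near $t_0$. The functions $x$ and $\xi'$ are continuous at $t_0$, and $\xi_1(t_0\pm0)=\pm\sqrt{1-r}$.

In case (c) the two limits $\gamma(t_0\pm0)$ are identified. Under (2.4) exactly one maximal curve of this kind passes through each point ([M-S], [Hö, §24.3]), and this defines the generalized flow. In [R-Z] the flow also carries the time variable and its dual $\tau=-p$, both constant along it. We have dropped them and taken $\tau=-1$. Thus (2.5) implies (2.7).

### 8.2 Proof of Proposition 5.2

Put $F_0=H_p$ and $F_1=N$, viewed as vector fields on $\mathbb R^{2d}$. The proposition follows from (2.7) and the next two lemmas.

**Lemma 8.2.** *At least one of the following holds.*

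(i) *There is a real polynomial $q$ with $F_jq>0$ on $Z_j$ for $j=0,1$.*

(ii) *There are a Lipschitz curve $z:\mathbb R\to Z_0\cup Z_1$ and measurable functions $\alpha_0,\alpha_1\ge0$ such that, almost everywhere,*
$$\dot z=\alpha_0F_0(z)+\alpha_1F_1(z),\qquad \alpha_0+\alpha_1=1,\qquad \alpha_j\operatorname{dist}(z,Z_j)=0\quad(j=0,1). \tag{8.1}$$

**Proof.** An *$\varepsilon$-step of type $j$* is a segment $s\mapsto y+sF_j(w)$, $0\le s\le s_0$, where $w\in Z_j$, which is contained in the open ball of center $w$ and radius $\varepsilon$. Its duration is $s_0$. An *$\varepsilon$-path* is a continuous curve made of finitely many such steps. A single point counts as a path of duration $0$.

Suppose first that, for some $\varepsilon$, the durations of the $\varepsilon$-paths are bounded. For $y\in\mathbb R^{2d}$ let $\tau(y)$ be the supremum of the durations of the $\varepsilon$-paths ending at $y$. The function $\tau$ is bounded. It is lower semicontinuous, hence measurable, because a small translate of an $\varepsilon$-path is an $\varepsilon$-path. By appending one step, we see that
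$$\tau(w-y+sF_j(w))\ge\tau(w-y)+s$$
whenever $w\in Z_j$, $|y|\le\varepsilon/2$, $s\ge0$ and $s|F_j(w)|<\varepsilon/2$.

Let $\tilde\tau$ be the convolution of $\tau$ with a smooth probability density supported in $\{|y|\le\varepsilon/2\}$. Then $\tilde\tau(w+sF_j(w))\ge\tilde\tau(w)+s$ for small $s\ge0$, so $F_j\tilde\tau\ge1$ on $Z_j$. Any polynomial close enough to $\tilde\tau$ in $C^1$ on a large ball satisfies (i).

Otherwise, for every integer $l\ge1$ there is a $\frac1l$-path $z_l$ parametrized by $[-l,l]$. These paths are uniformly bounded and uniformly Lipschitz. Let $\alpha_{j,l}$ be the indicator function of the times spent in steps of type $j$. Uniformly almost everywhere,
$$\dot z_l=\sum_j\alpha_{j,l}F_j(z_l)+O(1/l),\qquad 0\le\alpha_{j,l}\operatorname{dist}(z_l,Z_j)\le1/l.$$
Along a subsequence, $z_l$ converges locally uniformly and $\alpha_{j,l}$ converges weak-$*$ in $L^\infty$. The limits satisfy (ii). ∎

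**Lemma 8.3.** *If (ii) holds, there is a generalized bicharacteristic $\gamma:\mathbb R\to Z_0$.*

**Proof.** We first remove the time spent moving along $N$. Let $\Theta(s)=\int_0^s\alpha_0$. Since $N\sigma=1$ on $Z_1$,
$$\frac{d}{ds}\sigma(z)=\alpha_0H_p\sigma+\alpha_1\ge1-C\alpha_0.$$
As $\sigma(z)$ is bounded, $\Theta(s)\to\pm\infty$ when $s\to\pm\infty$. For $t\in\mathbb R$ we may therefore set
$$s(t)=\max\Theta^{-1}(t),\qquad \gamma(t)=(x(t),\xi(t))=z(s(t)).$$
The curve $\gamma$ is right continuous and has left limits.

We have $s(\Theta(s'))=s'$ outside the countably many intervals on which $\Theta$ is constant, and on these $\alpha_0=0$ almost everywhere. Hence, for every continuous function $\Phi$,
$$\int_{s(t_1)}^{s(t_2)}\alpha_0\,\Phi(z)\,ds=\int_{t_1}^{t_2}\Phi(\gamma)\,dt. \tag{8.2}$$
Taking $\Phi=\operatorname{dist}(\cdot,Z_0)$ shows that $\gamma(t)\in Z_0$ for almost all $t$, and so for all $t$.

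The field $N$ does not move the base point. Thus $x(t)$ is Lipschitz, and the base point of $z(s')$ is $x(\Theta(s'))$. If $x([t_1,t_2])\subset\Omega$, then $\alpha_1=0$ almost everywhere on $[s(t_1),s(t_2)]$, so $\gamma$ is an integral curve of $H_p$ on $[t_1,t_2]$. This gives (a) at interior points.

Now let $x(t_0)\in\partial\Omega$. We write (8.1) in the coordinates of Section 8.1, integrate, and use (8.2). Near $t_0$, the functions $x$ and $\xi'$ are Lipschitz and
$$\dot x_1=2\xi_1\ \text{ a.e.},\qquad (\dot x',\dot\xi')=(\partial_{\xi'}r,-\partial_{x'}r),\qquad \xi_1(t)=\int_{t_0}^t\kappa\,dt'+\ell(t). \tag{8.3}$$
Here $\ell$ is, up to a constant, $\int_0^{s(t)}\alpha_1$. It is nondecreasing, and locally constant where $x_1>0$. (This is the description of a billiard by a reaction measure, as in [Sz].)

Since $r$ and $\kappa$ do not depend on $\xi_1$, they are Lipschitz functions of $t$, and $(x',\xi')$ is $C^1$. From $\xi_1^2=1-r$ and (8.3) we see that $\xi_1^2$ is Lipschitz, with
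$$\frac d{dt}\xi_1^2=2\kappa\xi_1\quad\text{a.e.} \tag{8.4}$$

**Case 1:** $r(t_0)<1$. The one-sided derivatives of $x_1$ at $t_0$ are $2\xi_1(t_0\pm0)$, and both have modulus $2\sqrt{1-r}>0$. Since $x_1\ge0=x_1(t_0)$, we obtain (c).

In the remaining cases $r(t_0)=1$. Then $\xi_1$ vanishes at $t_0$ and is continuous there. Hence $\ell$ is continuous at $t_0$ and $\dot x_1(t_0)=0$. It only remains to find $\dot\xi_1(t_0)$.

**Case 2:** $\kappa(t_0)>0$. By (8.3), $\xi_1$ is strictly increasing near $t_0$, so it has the sign of $t-t_0$. Therefore $x_1>0$ for $t\ne t_0$, and $\ell$ is constant near $t_0$. Thus $\dot\xi_1(t_0)=\kappa(t_0)$, which is (a).

**Case 3:** $\kappa(t_0)=0$. Let $M(\delta)=\sup_{|t-t_0|\le\delta}|\xi_1|$. Since $\kappa=O(|t-t_0|)$, (8.4) gives $M(\delta)^2\le C\delta^2M(\delta)$. Thus $\dot\xi_1(t_0)=0$, which is (b).

**Case 4:** $\kappa(t_0)<0$. As in [Hö, §24.3], consider the Lipschitz function $\mathcal E=\xi_1^2-\kappa x_1$. Near $t_0$ it is comparable to $\xi_1^2+x_1$. By (8.3) and (8.4), $|\dot{\mathcal E}|=|\dot\kappa|\,x_1\le C\mathcal E$ almost everywhere. Since $\mathcal E(t_0)=0$, Gronwall's lemma gives $x_1=\xi_1=0$ near $t_0$, which is (b). ∎

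### 8.3 Proof of Lemma 5.3

Let $\Omega_R=\overline\Omega\cap\{|x|\le R\}$. We use the variable $\eta=a(x)^{1/2}\xi$, so that $p=|\eta|^2$. Let $\mathcal C$ be the set of polynomial symbols which, over $\Omega_R$, are sums of squares modulo $p-1$. It is stable under sums and products, and it contains the smooth functions of $x$ which are positive on $\Omega_R$. If $(e_j)$ is the standard basis of $\mathbb R^d$, it also contains
$$1\pm\eta_j=\tfrac12|\eta\pm e_j|^2-\tfrac12(p-1).$$

By compactness, after adding to $b$ a large multiple of $(p-1)^2$, we may assume that $b>0$ on $\Omega_R\times[-1,1]^d$. Let $m$ be the degree of $b$ in $\eta$, and let $\Pi$ be the space of polynomials of degree at most $m$ in each $\eta_j$. Consider the Bernstein operators
$$\mathcal B_lf(\eta)=\sum_{k\in\{0,\dots,l\}^d}f\Big(\frac{2k_1}l-1,\dots,\frac{2k_d}l-1\Big)\prod_{j=1}^d2^{-l}\binom l{k_j}(1+\eta_j)^{k_j}(1-\eta_j)^{l-k_j}.$$
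They do not raise the degree in any variable, and $\mathcal B_lf\to f$ uniformly on the cube for every continuous $f$ [Lo, Chapter 1].

On the finite dimensional space $\Pi$ we thus have $\mathcal B_l\to\mathrm{Id}$. So $\mathcal B_l$ is invertible on $\Pi$ for large $l$, and $\mathcal B_l^{-1}\to\mathrm{Id}$. Fix $l$ so large that $f(x,\cdot)=\mathcal B_l^{-1}b(x,\cdot)$ is positive on $\Omega_R\times[-1,1]^d$. The function $f$ is smooth in $x$, and every term of the sum $b=\mathcal B_lf$ is a product of elements of $\mathcal C$. Hence $b\in\mathcal C$. ∎
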